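\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\title[Realizability of canonical divisors via cycles of residues]
{Realizability of tropical canonical divisors\\ via cycles of residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"oller, Ulirsch and Werner determined which effective canonical divisors on
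a tropical curve come from algebraic curves in equicharacteristic zero. We give
a short, self-contained proof of their criterion. The residues of a
differential along the edges form a cycle on the graph, and this forces their
two conditions. Conversely, one generic weighted sum of the simple cycles
supplies all the residues needed to glue a curve together with its
differential. The proof handles real edge lengths directly. It uses no moduli
spaces, no global residue condition, and no classification of the residues of
meromorphic differentials.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The zeros of a regular differential on a curve over a non-Archimedean field
specialize to an effective canonical divisor on the dual tropical curve. The
\emph{realizability problem} asks which tropical canonical divisors arise in
this way. In equicharacteristic zero it was solved by M\"oller, Ulirsch and
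Werner \cite{MUW}, by means of deep results on strata of abelian differentials.
In this article we prove their theorem directly.

\subsection*{The realizability criterion}
Let $k$ be an algebraically closed field of characteristic zero, with the
trivial absolute value. Let $\Gamma$ be a stable tropical curve with genus
function $h$, and let $D=K_\Gamma+\dv(f)$ be effective. The pair $(\Gamma,D)$
is \emph{realizable} if, over some non-Archimedean extension of $k$, there is a
smooth proper curve with dual tropical curve $\Gamma$ that carries an effective
canonical divisor specializing to $D$. Equivalently, $(\Gamma,D)$ lies in the
image of the tropicalization map on the projectivized Hodge bundle.

Subdivide $\Gamma$ so that $f$ is affine on each edge. Write $s_e$ for the
slope of $f$ along an oriented edge $e$, and $E_v$ for the set of oriented
edges that start at a vertex~$v$. An edge is \emph{horizontal} if $s_e=0$. A
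vertex $v$ is \emph{inconvenient} if $h(v)=0$, no edge at $v$ is horizontal,
and some $e\in E_v$ satisfies
\[
 -s_e \;>\; d(v) := \sum_{e'\in E_v,\ s_{e'}>0} s_{e'} .
\]
This agrees with the definition in \cite{MUW}, see Remark~\ref{rem:def}.

\begin{mainthm}[{\cite[Theorem~6.3]{MUW}}]\label{thm:main}
The pair $(\Gamma,D)$ is realizable if and only if
\begin{itemize}
\item[i)] each inconvenient vertex $v$ lies on a simple cycle along which
$f\geq f(v)$, and
\item[ii)] each horizontal edge $e$ lies on a simple cycle along which
$f\geq f(e)$.
\end{itemize}
\end{mainthm}

\subsection*{Cycles of residues}
If a differential $\omega$ realizes $D$, then $f=\log\|\omega\|$ up to a
constant. The residues $r_e$ of $\omega$ along the edges form a $1$-cycle, and
$\log|r_e|\leq f$ on $e$. Equality is attained on every horizontal edge and at
every inconvenient vertex. An edge with $r_e\ne0$ lies on a simple cycle of
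edges whose residues are at least as large, and this gives i) and~ii).

For the construction we write down the largest cycle that this bound allows,
\[
 r \;=\; \sum_\gamma c_\gamma\, t^{-\min_\gamma f}\,[\gamma],
\]
where $\gamma$ runs over all simple cycles, $t$ has valuation one, and the
$c_\gamma\in\CC$ are generic. At each vertex we build a complex curve with a
differential whose residues are the leading terms of $r$. We then join these
curves by annuli that carry the binomial forms
$d(t^{-f(v)}y^{-s_e})+r_e\,dy/y$.

We quote only foundational results: the semistable structure of
non-Archimedean curves, the algebraicity of proper analytic curves, Riemann's
existence theorem, and the flat picture of a pole. Everything else is proved
below.

\subsection*{Earlier work}
The proof in \cite{MUW} has three main inputs. They are the smoothing theorem
for twisted differentials \cite{BCGGM}, the description of the image of the
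residue map by Gendron and Tahar \cite{GT}, and the continuity and closedness
of tropicalization on moduli spaces, which reduce the problem to integral edge
lengths. Temkin and Tyomkin \cite{TT} replaced the first input by a lifting
theorem on Berkovich curves. Their theorem takes the curves and differentials
at the vertices as given, and they refer to \cite{MUW} for the purely tropical
question. The shortest proof of Theorem~\ref{thm:main} that we can assemble
from the literature combines \cite{TT}, \cite{GT} and the choice of residues
in \cite{MUW}. For related developments see \cite{Dup} on the realizability
locus, \cite{RS} on pluricanonical divisors, and \cite{GHM} on strata in
positive characteristic.

Several ideas below come from these sources. Residues with values in the ground
field, the normal form of Lemma~\ref{lem:normal}, and the method of correcting
residues and gluing along annuli are due to \cite{TT}. Sending generic residues
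around cycles goes back to \cite{MUW}. Proposition~\ref{prop:local} is a
special case of the results of \cite{GT}. Its proof uses polygons with polar
parts as in \cite{GT,Boi}, and versions of the surgeries of \cite{EMZ,KZ}.
Factorizations more general than those of Lemma~\ref{lem:perm} are treated
in \cite{SX}.

The simplification comes from three points. First, the single cycle $r$ deals
with all levels at once and takes the place of the global residue condition.
Second, because $r$ is generic, the only vertices that cannot be obtained from
a differential with one zero are spheres with exact differentials. The
classification in \cite{GT} thus shrinks to one polygon and a short lemma on
permutations. Third, the pieces that we glue are constant curves with forms
given by a closed formula, so that no general lifting theorem is needed.

\section{Canonical divisors on tropical curves}\label{sec:trop}

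In this section we fix notation. A \emph{tropical curve} is a compact connected
metric graph $\Gamma$ with a finitely supported function
$h\colon\Gamma\to\ZZ_{\geq0}$. It is \emph{stable} if its genus
$b_1(\Gamma)+\sum h(v)$ is at least two and $h>0$ at every point of valence
one. The canonical divisor $K_\Gamma$ has coefficient $2h(v)-2+|v|$ at a point
$v$ of valence~$|v|$. For a continuous piecewise affine function $f$ with
integral slopes, the coefficient of $\dv(f)$ at $v$ is the sum of the outgoing
slopes. The divisor $\dv(f)$ determines $f$ up to a constant.

Let $D=K_\Gamma+\dv(f)\geq0$. We choose a finite vertex set $V$ containing the
supports of $h$ and $D$ and all points of valence different from two. Then $f$
is affine on the edges, and
\begin{equation}\label{eq:D}
 D(v)\;=\;2h(v)-2+\sum_{e\in E_v}(s_e+1).
\end{equation}
A vertex that subdivides an edge has outgoing slopes $s$ and $-s$, so it is not
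inconvenient. Hence conditions i) and ii) do not depend on $V$, and we assume
from now on that there are no loops. We write $|e|$ for the length of $e$ and
$\bar e$ for the reversed edge. We orient every simple cycle $\gamma$, and put
$\gamma(e)=1$, $-1$ or $0$ according as $\gamma$ runs through $e$, through
$\bar e$, or through neither.

\begin{remark}\label{rem:def}
In \cite{MUW} a vertex $v$ is given the numbers $m_e=-s_e-1$ for $e\in E_v$,
together with $D(v)$ legs numbered $1$. It is called inconvenient if $h(v)=0$,
none of these numbers is $-1$, and one of them exceeds
$\sum_{m_e<0}(-m_e-1)-1=d(v)-1$. For an edge this inequality reads $-s_e>d(v)$.
For a leg it reads $d(v)\leq1$. That cannot occur, because \eqref{eq:D} gives
$D(v)\leq 2d(v)-2$ when $h(v)=0$ and no slope vanishes. So the two definitions
agree; compare \cite[Proposition~3.20]{Dup}.
\end{remark}

\section{Differentials on non-Archimedean curves}\label{sec:nonarch}

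Let $K$ be a complete algebraically closed non-Archimedean field with value
group $\RR$ and residue characteristic zero. We recall the standard description
of curves and differentials over $K$, and then prove two lemmas on residues.

\subsection{Skeleta}\label{sec:skeleta}
Every smooth proper $K$-analytic curve is the analytification of a projective
curve \cite{FM}, and its regular differentials are algebraic by GAGA.

Let $X$ be a smooth proper connected curve. We use the following facts from
\cite[Sections~2--4]{BPR}. Semistable models of $X$ correspond to finite sets
$V\subset X^\an$ of type~$2$ points whose complement is a disjoint union of
open discs and finitely many open annuli. The dual tropical curve $\Gamma$ of
the model has vertex set $V$ and embeds in $X^\an$. There is a retraction
$\tau\colon X^\an\to\Gamma$, and divisors specialize by $\tau_*$. Every
subdivision of $\Gamma$ again comes from a model. If $\Gamma$ is stable, then
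it is the dual tropical curve of the stable model.

A vertex $v$ corresponds to a smooth curve $C_v$ of genus $h(v)$ over the
residue field. An edge $e\in E_v$ corresponds to a point $q_e\in C_v$ and to an
annulus
\[
 A_e=\{\exp(-|e|)<|x_e|<1\},
\]
where $|x_e|$ tends to $1$ at $v$. We choose the coordinates so that
$x_ex_{\bar e}$ is constant. The other points of $C_v$ correspond to the discs
attached at $v$.

\subsection{Norm and reduction}\label{sec:norm}
The relative dualizing sheaf of the model defines a continuous norm $\|\cdot\|$
on differentials (see \cite[Section~2]{KRZ} or \cite[Section~2.3]{TT}). On
$A_e$ the form $dx_e/x_e$ has norm one. Let $\omega\neq0$ be a regular
differential on $X$, and let $F=\log\|\omega\|$ as a function on $\Gamma$.
Expand
\[
 \omega=\sum_{n\in\ZZ}a_nx_e^n\,\frac{dx_e}{x_e}\quad\text{on }A_e,
 \qquad\text{and put}\quad r_e=a_0 .
\]
At the point of $e$ at distance $u$ from $v$, the value of $F$ is
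$\max_n(\log|a_n|-nu)$. In particular
\begin{equation}\label{eq:bound}
 r_{\bar e}=-r_e \qquad\text{and}\qquad \log|r_e|\leq F\ \text{ on }e.
\end{equation}

Choose $a\in K$ with $\log|a|=F(v)$. Then $\omega/a$ reduces to a non-zero
rational differential $\eta_v$ on $C_v$. Its Laurent series at $q_e$ is the
termwise reduction of the series of $\omega/a$. At any other point its order is
the number of zeros of $\omega$ in the corresponding disc. For small $u$ the
maximum above is attained at the least $n$ with $|a_n|=|a|$. So if $s_e$ is the
outgoing slope of $F$ at $v$ along $e$, then
\begin{equation}\label{eq:red}
 \ord_{q_e}\eta_v=-s_e-1,\qquad\text{and}\qquad
 \Res_{q_e}\eta_v\neq0\iff\log|r_e|=F(v).
\end{equation}
Since $\eta_v$ has degree $2h(v)-2$, the form $\omega$ has
$2h(v)-2+\sum_{e\in E_v}(s_e+1)$ zeros in $\tau^{-1}(v)$. Any point of $\Gamma$
can be made a vertex, and therefore
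\begin{equation}\label{eq:slope}
 \tau_*\dv(\omega)=K_\Gamma+\dv(F).
\end{equation}

\subsection{The residue theorem}
The next lemma is the non-Archimedean residue theorem, compare \cite{Col} and
\cite[Theorem~3.1.1]{TT}.

\begin{lemma}\label{lem:residue}
For every vertex $v$ we have $\sum_{e\in E_v}r_e=0$.
\end{lemma}

\begin{proof}
Assume $E_v\neq\emptyset$. Take the union of $U=\tau^{-1}(v)$ and the annuli
$A_e$ for $e\in E_v$, and glue in a disc $\{|x_e|<1\}$ along each $A_e$. The
result is a proper curve with a smooth model, and the added discs are residue
discs. Removing the sections through their centers from the model leaves an
affine scheme whose formal completion has generic fiber $U$. So for every
$\varepsilon>0$ there is a rational differential $\alpha$ on this curve, with
poles only at the centers, such that $\|\omega-\alpha\|\leq\varepsilon$ at $v$.
The constant term of $\omega-\alpha$ on $A_e$ then has absolute value at most
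$\varepsilon$. The constant terms of $\alpha$ are its residues, and they sum to
zero. Hence $|\sum r_e|\leq\varepsilon$.
\end{proof}

\subsection{A normal form on annuli}
The next lemma is due to Temkin and Tyomkin \cite{TT}. We deduce it from the
formal implicit function theorem.

\begin{lemma}\label{lem:normal}
Let $\alpha=\sum a_nx^n\,dx/x$ be a differential on an open annulus $B$, and
suppose that $|a_nx^n|<|a_mx^m|$ on $B$ for some $m$ and all $n\neq m$. Let
$b\in K$ with $|b|=|a_m|$. Then $B$ has a coordinate $y$ with $|y|=|x|$ and
\[
 \alpha=d(by^m)+a_0\,\frac{dy}{y}.
\]
\end{lemma}

\begin{proof}
The absolute value is trivial on $\QQ$. So $G=\sum_{n\neq0}a_nx^n/n$ converges
on $B$, and $\alpha=dG+a_0\,dx/x$. For any function $u$ with $|u|<1$ on $B$,
the function $y=x\exp(u)$ is again a coordinate \cite[Proposition~2.2]{BPR}.
If $m=0$, take $u=G/a_0$.

If $m\neq0$, we may assume $b=a_m/m$, since $y$ can be rescaled by a constant
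of absolute value one. It suffices to solve $bx^m\exp(mu)+a_0u=G$, that is,
\[
 \exp(mu)-1+\beta u=\delta,\qquad\text{where}\quad
 \beta=\frac{a_0}{bx^m},\quad \delta=\frac{G}{bx^m}-1 .
\]
Regard $\beta$ and $\delta$ as variables. The derivative of the left side with
respect to $u$ at the origin is $m\neq0$, so there is a solution
$u\in\QQ[[\beta,\delta]]$ without constant term. As $|\beta|<1$ and
$|\delta|<1$ on $B$, this series converges to a function with $|u|<1$.
\end{proof}

\section{Meromorphic differentials with generic residues}\label{sec:local}

In this section we work over $\CC$ and construct the curves that will sit at
the vertices.

\begin{proposition}\label{prop:local}
Let $h\geq0$ and $s_1,\dots,s_n$ be integers with
$N:=2h-2+\sum(s_i+1)\geq0$, and put $d=\sum_{s_i>0}s_i$. Let
$\rho_1,\dots,\rho_n\in\CC$ have sum zero. Assume the following.
\begin{itemize}
\item[a)] If $s_i<0$ then $\rho_i=0$, and if $s_i=0$ then $\rho_i\neq0$.
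\item[b)] If more than two of the $\rho_i$ are non-zero, then they span $\CC$
over $\RR$.
\item[c)] If $h=0$ and all $\rho_i$ vanish, then $-s_i\leq d$ for all $i$.
\end{itemize}
Then there are a compact Riemann surface $C$ of genus $h$, distinct points
$q_i\in C$, and a meromorphic differential $\eta$ on $C$, holomorphic away from
the $q_i$, with
\[
 \ord_{q_i}\eta=-s_i-1\qquad\text{and}\qquad\Res_{q_i}\eta=\rho_i .
\]
\end{proposition}

We may assume $N=0$, by appending $N$ indices with $s_i=-2$ and $\rho_i=0$.
This preserves c): in that case no $s_i$ is zero, so $N\leq2d-2$, and $N>0$
forces $d\geq2$. We may also drop the indices with $s_i=-1$, for which any
regular points will do. After renumbering we are asked for poles of orders
$s_1+1,\dots,s_p+1$ with residues $\rho_1,\dots,\rho_p$, and for zeros of
orders $m_1,\dots,m_\ell\geq1$, where
\begin{equation}\label{eq:degree}
 M:=\sum_{i=1}^{\ell}m_i=2h-2+\sum_{j=1}^p(s_j+1).
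\end{equation}

\subsection{Exact differentials on the sphere}
We count fixed points of a permutation as cycles of length one.

\begin{lemma}\label{lem:perm}
Let $\pi\in S_d$ have $p$ cycles, and let $n_1,\dots,n_\ell\in\{1,\dots,d\}$
satisfy $\sum(n_i-1)=d+p-2$. Then $\pi=\sigma_1\cdots\sigma_\ell$ for some
$n_i$-cycles $\sigma_i$ that generate a transitive subgroup.
\end{lemma}

\begin{proof}
We use two elementary operations. A cycle can be \emph{split} into two cycles
with one common point, by the identity
$(1\,\dots\,a+b-1)=(1\,\dots\,a)(a\,\dots\,a+b-1)$. If the points of a cycle
$\kappa$ lie in distinct cycles of a permutation, then multiplication by
$\kappa$ on either side \emph{merges} these cycles into one.

We argue by induction on $\ell$. If $\ell=0$ then $d=1$ and there is nothing to
prove. If $n_1\leq p$, choose an $n_1$-cycle $\sigma_1$ whose points lie in
distinct cycles of $\pi$. Then $\sigma_1^{-1}\pi$ has $p-n_1+1$ cycles, and the
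induction hypothesis applies to it and to $n_2,\dots,n_\ell$.

Now let $p<n_1\leq d$. Split the $j$-th cycle of $\pi$ as $\alpha_j\beta_j$,
with common point $x_j$, in such a way that the lengths of the $\alpha_j$ add
up to $n_1$. With $\kappa=(x_1\,\dots\,x_p)$ we have
\[
 \pi=(\alpha_1\cdots\alpha_p\,\kappa)\,(\kappa^{-1}\beta_1\cdots\beta_p).
\]
By merging, the first factor is an $n_1$-cycle and the second is a cycle of
length $d+p-n_1=1+\sum_{i\geq2}(n_i-1)$. These two cycles meet and cover
$\{1,\dots,d\}$, so they generate a transitive group. Take the first as
$\sigma_1$, and split the second repeatedly into cycles of lengths
$n_2,\dots,n_\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local} when $h=0$ and all $\rho_j$
vanish]
By a) all $s_1,\dots,s_p$ are positive. Let $\pi\in S_d$ have cycles of these
lengths, and put $n_i=m_i+1$. By c) and \eqref{eq:degree},
Lemma~\ref{lem:perm} applies. Riemann's existence theorem gives a connected
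cover $\varphi\colon C\to\PP^1$ of degree $d$, with monodromy $\sigma_i$ around
$\ell$ finite points and $\pi^{-1}$ around $\infty$. By the Riemann--Hurwitz
formula $C$ has genus zero. Take $\eta=d\varphi$.
\end{proof}

\subsection{The remaining cases}
Here we build $(C,\eta)$ by gluing plane domains by translations, with
$\eta=dz$ on each domain. Cone points are zeros of $\eta$. For the poles we use
the standard flat models \cite[Sections~2.2 and~3.3]{Boi}, which are as
follows. Let $I\subset\CC$ be a segment. Let $\Delta(I,0)$ be a half-infinite
strip with base $I$ whose two infinite sides are identified. For $s\geq1$, take
a half-plane whose boundary line contains $I$. Join the two rays of this line
that lie outside $I$ by a sector of angle $(2s-1)\pi$, and call the result
$\Delta(I,s)$. In both cases $\Delta(I,s)$ is a punctured disc, its boundary is
$I$ with the two endpoints identified, and $dz$ has a pole of order $s+1$ at
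the puncture.

\begin{proof}[Proof of Proposition~\ref{prop:local} when $h>0$ or some
$\rho_j\neq0$]
In the first two steps we produce the required genus, poles and residues, with
no zero outside a single point $P$.

\emph{Step 1: the poles with non-zero residue.}
If all $\rho_j$ vanish, then $h>0$, and we start with a flat torus and a point
$P$ on it. Otherwise, order the non-zero $\rho_j$ by argument and lay them end
to end. By b) they bound a convex polygon, unless there are just two of them,
in which case we regard the segment as a polygon with two sides. To the side
$I_j$ given by $\rho_j$ attach $\Delta(I_j,s_j)$ on the outside. This
identifies all corners of the polygon to one point $P$, and the result is a
sphere. The period around its $j$-th pole is $-\rho_j$. In either case the
surface contains a straight segment from $P$ to $P$, with some holonomy
$\lambda\neq0$.

\emph{Step 2: the other poles and the handles.}
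Let $S$ be another translation surface. Suppose that it contains an embedded
straight segment of holonomy $\lambda$ with distinct endpoints, and has no
zeros apart from these endpoints. Slit both surfaces along their segments and
glue them crosswise. Topologically this is a connected sum, so the genera add.
The poles of both surfaces keep their orders and periods. Both endpoints in $S$
become the point $P$, which remains the only possible zero. Each seam is again
a segment from $P$ to $P$ of holonomy $\lambda$, so the operation can be
repeated.

For each pole with $\rho_j=0$ we have $s_j\geq1$, and we apply the operation to
$S=(\PP^1,d(z^{s_j}))$ and a segment starting at $0$. For each missing handle
we apply it to a large flat torus. Finally we multiply the differential by
$-2\pi\sqrt{-1}$, so that its residues are the $\rho_j$. By \eqref{eq:degree}
its order at $P$ is $M$.

\emph{Step 3: breaking up the zero.}
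Choose a coordinate at $P$ with $\eta=d(z^{M+1})$ for $|z|<2\delta$. Let $Q$ be
the polynomial with $Q(0)=0$ and $Q'=(M+1)\prod_i(z-b_i)^{m_i}$, where the
$b_i$ are distinct and very small. Near the circle $|z|=\delta$, a branch $w$
of $Q^{1/(M+1)}$ is close to the identity. It therefore embeds an annulus
around this circle, and $w^*\eta=dQ$. Remove the disc around $P$ bounded by the
image of the circle, and use $w$ to glue in the disc $|z|\leq\delta$ with the
form $dQ$. The genus, the poles and the residues are unchanged, and the zeros
now have orders $m_1,\dots,m_\ell$.
\end{proof}

\section{Proof of the criterion}\label{sec:proof}

We now prove Theorem~\ref{thm:main}, keeping the notation of
Section~\ref{sec:trop}. Let $\CC((t^\RR))$ be the field of Hahn series, with
$|t^a|=\exp(-a)$. It is complete and algebraically closed.

\begin{theorem}\label{thm:precise}
If i) and ii) hold, then $(\Gamma,D)$ is realized over $\CC((t^\RR))$.
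Conversely, if $(\Gamma,D)$ is realized over any non-Archimedean field of
residue characteristic zero, then i) and ii) hold.
\end{theorem}

This implies Theorem~\ref{thm:main}. Indeed, choose an algebraically closed
field $k'$ containing both $k$ and $\CC$. Then $k'((t^\RR))$ is a
non-Archimedean extension of both $k$ and $\CC((t^\RR))$, and extension of
scalars does not change the tropicalization.

\subsection{From cycles to residues}
Assume i) and ii), and let $K=\CC((t^\RR))$. For each simple cycle $\gamma$ put
$\mu(\gamma)=\min_\gamma f$. Choose $c_\gamma\in\CC$ such that all their real
and imaginary parts are algebraically independent over $\QQ$. For $e\in E_v$
define
\[
 r_e=\sum_\gamma\gamma(e)\,c_\gamma\,t^{-\mu(\gamma)}\in K
 \qquad\text{and}\qquad
 \rho_e=\sum_{\mu(\gamma)=f(v)}\gamma(e)\,c_\gamma\in\CC .
\]
Clearly $r_{\bar e}=-r_e$, $\log|r_e|\leq f$ on $e$, and
$\sum_{e\in E_v}\rho_e=0$. Moreover $\rho_e\neq0$ if and only if $e$ lies on a
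simple cycle along which $f\geq f(v)$, and in that case $\log|r_e|=f(v)$.

We check the hypotheses of Proposition~\ref{prop:local} for $h(v)$ and
$(s_e,\rho_e)_{e\in E_v}$. By \eqref{eq:D} we have $N=D(v)\geq0$.
\begin{itemize}
\item[a)] If $s_e<0$, then $f$ drops below $f(v)$ on $e$, so $\rho_e=0$. If
$s_e=0$, then $\rho_e\neq0$ by ii).
\item[b)] Suppose that at least three of the $\rho_e$ are non-zero, and let
$c_\gamma$ occur in one of them, $\rho_e$. The cycle $\gamma$ uses only two
edges at $v$, so $c_\gamma$ does not occur in some non-zero $\rho_{e'}$. Thus
$\rho_e$ and $\rho_{e'}$ are non-proportional integral linear forms in the
chosen constants. By algebraic independence their ratio is not real.
\item[c)] If all $\rho_e$ vanish, then no edge at $v$ is horizontal by ii), and
$v$ is not inconvenient by i). For $h(v)=0$ this says that $-s_e\leq d(v)$ for
all $e\in E_v$.
\end{itemize}
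We obtain complex curves $C_v$ of genus $h(v)$, with points $q_e$ and
differentials $\eta_v$, such that $\ord_{q_e}\eta_v=-s_e-1$ and
$\Res_{q_e}\eta_v=\rho_e$.

For each $\gamma$ through $v$, choose a differential $\theta_{\gamma,v}$ on
$C_v$ whose only poles are simple poles at the two points $q_e$ with
$\gamma(e)\neq0$, with residues $\gamma(e)$. On the constant curve
$X_v=C_v\times_\CC K$ put
\begin{equation}\label{eq:omegav}
 \omega_v=t^{-f(v)}\eta_v+
 \sum_{\gamma\ni v,\ \mu(\gamma)<f(v)}
 c_\gamma\,t^{-\mu(\gamma)}\,\theta_{\gamma,v}.
\end{equation}
This form is regular away from the $q_e$, and its residue at $q_e$ is exactly
$r_e$.

\subsection{Gluing}
Let $e\in E_v$. A local parameter $x_e$ of $C_v$ at $q_e$ identifies the
residue disc of $q_e$ in $X_v^\an$ with $\{|x_e|<1\}$. Expand
$\omega_v=\sum a_nx_e^n\,dx_e/x_e$ there. By \eqref{eq:omegav} we have
$\log|a_n|\leq f(v)$ for all $n$, with equality for $n=-s_e$ and strict
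inequality for $n<-s_e$. Only finitely many $a_n$ with $n<-s_e$ are non-zero.
Hence, for small $\varepsilon>0$, the term with $n=-s_e$ dominates on the
collar
\[
 B_e=\{\exp(-\varepsilon)<|x_e|<1\}.
\]
Fix one such $\varepsilon$ for all edges, smaller than half of every edge
length. By Lemma~\ref{lem:normal}, $B_e$ has a coordinate $y_e$ with
$|y_e|=|x_e|$ in which $\omega_v$ equals
\[
 \alpha_e:=d\bigl(t^{-f(v)}y_e^{-s_e}\bigr)+r_e\,\frac{dy_e}{y_e}.
\]

This formula defines a regular form on the whole annulus
$A_e=\{\exp(-|e|)<|y_e|<1\}$. Identify $A_e$ with $A_{\bar e}$ by
$y_ey_{\bar e}=t^{|e|}$. If $e$ ends at $w$, then $f(w)=f(v)+s_e|e|$ and
$s_{\bar e}=-s_e$, so that
\[
 t^{-f(v)}y_e^{-s_e}=t^{-f(w)}y_{\bar e}^{-s_{\bar e}}
 \qquad\text{and}\qquad
 r_e\,\frac{dy_e}{y_e}=r_{\bar e}\,\frac{dy_{\bar e}}{y_{\bar e}} .
\]
Thus $\alpha_e=\alpha_{\bar e}$.

Let $W_v$ be $X_v^\an$ with the closed discs $\{|x_e|\leq\exp(-\varepsilon)\}$,
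$e\in E_v$, removed. Glue the $W_v$ to the $A_e$ along the collars $B_e$, using
the coordinates $y_e$. The result is a smooth connected analytic curve. It has
a natural continuous map to $\Gamma$, under which the $W_v$ and the $A_e$ are
preimages of open sets, so it is Hausdorff. It is covered by the compact sets
obtained from the $W_v$ and the $A_e$ by shortening each collar to half its
width. So it is proper, and it equals $X^\an$ for a smooth projective curve
$X$ over $K$.

Each $W_v$ contains the type~$2$ point of $X_v^\an$ with residue curve $C_v$.
The complement of these points consists of open discs and the annuli $A_e$. By
Section~\ref{sec:skeleta}, the dual tropical curve of $X$ is therefore
$\Gamma$, with the given lengths and genera.

The forms $\omega_v$ and $\alpha_e$ glue to a regular differential $\omega$ on
$X$. On an edge with $s_e\neq0$, the first term of $\alpha_e$ has logarithmic
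norm $f$, and the second has logarithmic norm $\log|r_e|\leq f$. On a
horizontal edge the first term vanishes and $\log|r_e|=f$. Hence
$\log\|\omega\|=f$ on $\Gamma$, and \eqref{eq:slope} gives
$\tau_*\dv(\omega)=D$. This proves the first half of
Theorem~\ref{thm:precise}.

\subsection{The converse implication}
Suppose that $X$ and $\dv(\omega)$ realize $(\Gamma,D)$. After extending the
field we are in the setting of Section~\ref{sec:nonarch}, and we use the model
with vertex set $V$. By \eqref{eq:slope} the functions $\log\|\omega\|$ and $f$
have the same divisor, so we may assume that they are equal. Now let $r_e$ and
$\eta_v$ denote the residues and reductions of $\omega$, as in
Section~\ref{sec:norm}.

We claim that if $e\in E_v$ and $\Res_{q_e}\eta_v\neq0$, then $e$ lies on a
simple cycle along which $f\geq f(v)$. By \eqref{eq:red} we have
$\log|r_e|=f(v)$. Let $H$ be the subgraph formed by the edges $e'$ with
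$|r_{e'}|\geq|r_e|$. By \eqref{eq:bound} we have $f\geq f(v)$ on $H$. Suppose
that $e$ lies on no simple cycle of $H$. Sum the relations of
Lemma~\ref{lem:residue} over all vertices that can be reached from $v$ in $H$
without using $e$. The edges of $H$ other than $e$ cancel in pairs. So $r_e$ is
a sum of terms of strictly smaller absolute value, which is impossible. This
proves the claim.

If $e\in E_v$ is horizontal, then $\eta_v$ has a simple pole at $q_e$ by
\eqref{eq:red}, and the claim gives ii). Now let $v$ be inconvenient, and
suppose that all residues of $\eta_v$ vanish. Since $C_v\cong\PP^1$ and the
characteristic is zero, $\eta_v=d\varphi$ for a rational function $\varphi$. By
\eqref{eq:red}, $\varphi$ has degree $d(v)$, and it has ramification index
$-s_e$ at each $q_e$ with $s_e<0$. Hence $-s_e\leq d(v)$ for all $e\in E_v$,
contrary to the choice of $v$. So some residue is non-zero, and the claim gives
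i). This completes the proof of Theorem~\ref{thm:precise}, and with it the
proof of Theorem~\ref{thm:main}. \qed

\begin{example}
Let $\Gamma$ be the dumbbell graph of genus two. Every $1$-cycle vanishes on
the bridge, so the bridge cannot contain a horizontal edge. In particular
$K_\Gamma$ is not realizable, as observed in \cite{MUW}. Now let $D=2v$ for an
interior point $v$ of the bridge. Then $f$ is constant on the two circles and
decreases with slope one towards $v$. In the construction above one can take
$\eta_v=d(z+1/z)$, and a multiple of $dz/z$ at every other vertex. No
correction terms occur in \eqref{eq:omegav}, and the two zeros of $\omega$
reduce to the points $z=\pm1$ of $C_v$.
\end{example}

\begin{thebibliography}{BCGGM}

\bibitem[BCGGM]{BCGGM}
M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, and M.~M\"oller,
\emph{Compactification of strata of abelian differentials},
Duke Math. J. \textbf{167} (2018), 2347--2416.

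\bibitem[BPR]{BPR}
M.~Baker, S.~Payne, and J.~Rabinoff,
\emph{On the structure of non-Archimedean analytic curves},
in: Tropical and non-Archimedean geometry, Contemp. Math. \textbf{605} (2013),
93--121.

\bibitem[Boi]{Boi}
C.~Boissy,
\emph{Connected components of the strata of the moduli space of meromorphic
differentials}, Comment. Math. Helv. \textbf{90} (2015), 255--286.

\bibitem[Col]{Col}
R.~Coleman, \emph{Reciprocity laws on curves},
Compositio Math. \textbf{72} (1989), 205--235.

\bibitem[Dup]{Dup}
M.~Dupraz, \emph{Tropical linear systems and the realizability problem},
arXiv:2506.21268.

\bibitem[EMZ]{EMZ}
A.~Eskin, H.~Masur, and A.~Zorich,
\emph{Moduli spaces of abelian differentials: the principal boundary, counting
problems, and the Siegel--Veech constants},
Publ. Math. IH\'ES \textbf{97} (2003), 61--179.

\bibitem[FM]{FM}
J.~Fresnel and M.~Matignon,
\emph{Sur les espaces analytiques quasi-compacts de dimension $1$ sur un corps
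valu\'e complet ultram\'etrique},
Ann. Mat. Pura Appl. \textbf{145} (1986), 159--210.

\bibitem[GT]{GT}
Q.~Gendron and G.~Tahar,
\emph{Diff\'erentielles ab\'eliennes \`a singularit\'es prescrites},
J. \'Ec. polytech. Math. \textbf{8} (2021), 1397--1428.

\bibitem[GHM]{GHM}
S.~Grushevsky, D.~Holmes, and M.~M\"oller,
\emph{The irreducible components of strata of curves with a differential in
positive characteristic}, arXiv:2612.42758.

\bibitem[KRZ]{KRZ}
E.~Katz, J.~Rabinoff, and D.~Zureick-Brown,
\emph{Uniform bounds for the number of rational points on curves of small
Mordell--Weil rank}, Duke Math. J. \textbf{165} (2016), 3189--3240.

\bibitem[KZ]{KZ}
M.~Kontsevich and A.~Zorich,
\emph{Connected components of the moduli spaces of abelian differentials with
prescribed singularities}, Invent. Math. \textbf{153} (2003), 631--678.

\bibitem[MUW]{MUW}
M.~M\"oller, M.~Ulirsch, and A.~Werner,
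\emph{Realizability of tropical canonical divisors},
J. Eur. Math. Soc. \textbf{23} (2021), 185--217; arXiv:1710.06401.

\bibitem[RS]{RS}
F.~R\"ohrle and J.~Schwab,
\emph{Realizability of tropical pluri-canonical divisors}, arXiv:2109.03579.

\bibitem[SX]{SX}
J.~Song and B.~Xu,
\emph{On rational functions with more than three branch points},
arXiv:1510.06291.

\bibitem[TT]{TT}
M.~Temkin and I.~Tyomkin,
\emph{Reduction and lifting problem for differential forms on Berkovich
curves}, Adv. Math. \textbf{397} (2022), 108208; arXiv:2005.01397.

\end{thebibliography}

\end{document}
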